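\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\lb}{\lambda}
\newcommand{\Th}{\Theta}
\newcommand{\om}{\omega}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}

\title{Arnold diffusion to all KAM tori\\ in arbitrary degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study convex time periodic Hamiltonians
\[
H(x,p,t)+\eps V(x,t),\qquad x\in\T^n,\ p\in\R^n,\ t\in\T,
\]
of class $C^r$, where $n\ge2$ is arbitrary and $r$ is large. For a prevalent potential $V$, every KAM torus is Lyapunov unstable, whether or not the system is close to integrable. If $H$ is integrable then, for every small $\eps$, a single orbit accumulates on all KAM tori of a given Diophantine class. Its closure fills the phase space up to a fraction which tends to zero with $\eps$.

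The proof is variational and uses no invariant cylinders. We cross double resonances by placing a small magnetic field in a region that minimizing orbits avoid.
\end{abstract}

\section{Introduction}

Let $M=\T^n\times\T\ni\theta=(x,t)$, with $n\ge2$. Let $H(x,p,t)$ be a $C^r$ Hamiltonian such that, for some $D>1$,
\begin{equation}\label{convex}
D^{-1}I\le\partial^2_{pp}H\le DI,\qquad |\partial_\theta H|\le D(1+|p|^2).
\end{equation}
We consider
\[
H_\eps=H+\eps V(x,t),\qquad V\in C^r(M),\quad 0<\eps\le1 .
\]
When $H=H_0(p)$ and $\eps$ is small, KAM tori occupy most of the phase space, but they do not separate it. Arnold \cite{Ar} predicted that orbits typically drift through the complement of these tori. The quasi-ergodic hypothesis asks for more: a typical system should have a dense orbit. We show that, typically, one orbit is dense in almost all of the phase space.

\subsection{Diffusion along finitely many resonances}

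Bernard, Kaloshin and Zhang \cite{BKZ} proved, in every dimension, that a cusp generic perturbation has orbits drifting along a piece of resonance free of strong additional resonances. For $n=2$, the crossing of strong double resonances was announced by Mather \cite{Ma2} and carried out in \cite{Ch,KZ,Mar}. Cheng and Xue \cite{CX} connect finitely many prescribed balls in any dimension. In these works the resonances are fixed before $\eps$, and the non-degeneracy conditions are qualitative.

\subsection{Dynamics near KAM tori}

An orbit approaching a KAM torus must use resonances of unbounded order for a fixed $\eps$. It meets infinitely many double resonances, each of which carries its own non-integrable system with two degrees of freedom.

Unstable tori and large orbit closures have been obtained by constructing the perturbation one resonance after another. See \cite{Do,KS,KZZ,ZC}, and \cite{FPSS} for a density theorem in the analytic category. The closest result to ours is due to Guardia and Kaloshin \cite{GK}. For $n=2$ they find a $C^r$ dense set of perturbations for which, for some $\eps$, an orbit accumulates on all KAM tori of a Diophantine class. They ask whether this holds for prevalent perturbations, and suggest adding a random potential. We answer this question in every dimension and for every small $\eps$. We also remove near-integrability from the local statement.

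\subsection{Main result}

Let $\psi:\R^{n+1}\to[0,1]$ be smooth, compactly supported, and equal to $1$ on the unit cube. Let $\psi_{j,i}$ be the periodization of $\psi(2^j\theta-i)$, $i\in(\Z/2^j\Z)^{n+1}$, and put
\[
V_\xi=\sum_{j\ge1}2^{-(r+1)j}\sum_i\xi_{j,i}\,\psi_{j,i},
\]
where the $\xi_{j,i}$ are independent and uniform in $[-1,1]$. A property holds for \emph{prevalent} $V$ if, for every $P\in C^r(M)$, it holds almost surely for $V=P+V_\xi$; see \cite{HSY}.

Fix $\nu>0$, and let $\tau=n+\nu$, $\ell=r-2n-5$ and $\hat\om=(\om,1)$. The set
\[
\mathcal D_\eta=\{\om\in\R^n:\ |\om|\le1/\eta,\ \ |\ka\cdot\hat\om|\ge\eta|\ka|^{-\tau}\ \text{ for all }\ka\in\Z^{n+1}\setminus0\}
\]
increases to a set of full measure as $\eta\to0$. A \emph{KAM torus of class $\eta$} is an invariant graph $p=c_0+\partial_xu(x,t)$ with the following properties. The flow on it is conjugated to a linear flow of frequency $\om\in\mathcal D_\eta$ by a diffeomorphism $\varphi$ of $M$ which preserves $t$ and is isotopic to the identity. Moreover, $|c_0|$ and the $C^{\ell+1}$ norms of $u$ and $\varphi^{\pm1}$ are at most $1/\eta$.

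In both theorems, $\nu$ is a small constant depending only on $n$, and $r\ge r_0(n)$.

\begin{thm}\label{local}
Let $H$ satisfy \eqref{convex}. For prevalent $V\in C^r(M)$, every KAM torus of $H+V$ is Lyapunov unstable. For each $\eta>0$ there are finitely many orbits whose $\om$-limit sets cover all KAM tori of class $\eta$.
\end{thm}

Now let $H=H_0(p)$ be real analytic. We use P\"oschel's theorem \cite{Po} in the following form; see \cite{GK} for the reduction of the time periodic case. Given $\eta$, for small $\eps$ each $\om\in\mathcal D_\eta$ is the frequency of a KAM torus $\mathcal T_\om$ for which $u$, $\varphi-\mathrm{id}$ and $\nabla H_0(c_0)-\om$ are $O(\eps)$ in $C^{\ell+1}$. In a bounded region, the measure left uncovered by these tori tends to $0$ when $\eps\to0$ and then $\eta\to0$.

\begin{thm}\label{global}
Let $H_0(p)$ be real analytic and satisfy \eqref{convex}. For prevalent $V\in C^r(M)$ and every $\eta>0$, there is $\eps_0>0$ such that for every $0<\eps<\eps_0$ the system $H_0+\eps V$ has an orbit whose $\om$-limit set contains all the tori $\mathcal T_\om$, $\om\in\mathcal D_\eta$.

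Consequently, for every ball $B\subset\R^n$ there are orbits whose closures have relative measure tending to $1$ in $\T^n\times B\times\T$ as $\eps\to0$.
\end{thm}

\begin{rmk}
Theorem \ref{global} gives, in particular, orbits visiting any prescribed finite family of open sets of actions. It does not give a dense orbit. The number $\eps_0$ depends on $V$, and we obtain neither Baire genericity nor an estimate of the time.
\end{rmk}

\subsection{Plan of the proof}

The proof has three steps.

\emph{Step 1.} Near a KAM torus and at each scale, we solve the Hamilton--Jacobi equation approximately. The error has almost the same size as the random part of $V$ at that scale. This is Section \ref{sec:nf}.

\emph{Step 2.} Along a resonance we prove an alternative. Either Mather's function $\alpha$ has a face transverse to the resonance, which we call a wall, or minimizing orbits avoid a torus of codimension two, which we call a hole. This is Section \ref{sec:loc}.

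\emph{Step 3.} A small magnetic field supported in a hole does not affect the orbits we use, but it lets the cohomology class vary from one part of a covering to another. This creates a wall where there was none. Arnold's mechanism then applies along the whole resonance, including the critical energy of each double resonance. This is Section \ref{sec:var}.

Randomness enters only through condition [G0] below, which is established in Appendix \ref{sec:gen}.

Several ingredients come from earlier work. Proposition \ref{arnold} is a variant of Bernard's theorem on finitely many static classes \cite{Be}, and the use of coverings goes back to Fathi. The convexity argument behind [G0] is a quantitative form of that of Bernard and Contreras \cite{BC}, in the spirit of the isolation lemma \cite{MVV}. H\"older regularity of barriers as a tool for genericity is due to Cheng and Yan \cite{CY}. Changing the cohomology away from minimizing orbits is Mather's idea \cite{Ma1}, used at double resonances by Cheng \cite{Ch}.

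\section{Notations and terminology}\label{sec:not}

Let $L$ be the Lagrangian of $H_\eps$. Curves in $M$ are parametrized by $t$. A \emph{system} is a smooth one-form $A$ on a finite covering $M'$ of $M$. The \emph{action} of a curve is
\[
\int L-A(\dot\theta)+\alpha(A)\,dt ,
\]
where $\alpha(A)$ is chosen so that the infimum of the mean action of closed curves is $0$. The function $\alpha$ is convex. Constant forms are written $c\in\R^{n+1}$ and called \emph{classes}. Adding a multiple of $dt$ does not change the action, so a vector of $\R^n$ also defines a class. Outside $\supp dA$, the Euler--Lagrange flow of a system is that of $L$.

We use weak KAM theory as presented in \cite{Be}. We write $h$ for the Peierls barrier on $M'\times M'$. Aubry and Ma\~n\'e sets are projected to $M'$ unless the context says otherwise. For a weak KAM solution $u$, the \emph{excess} of a curve from $\theta$ to $\theta'$ is its action minus $u(\theta')-u(\theta)$. It is nonnegative and additive, and a curve is calibrated if its excess is zero. We recall the following facts.
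\begin{itemize}
\item[(W1)] The barrier is Lipschitz, uniformly for bounded $A$. It is the uniform limit of the least action over durations in $[T,T']$, as $T\to\infty$ with $T'\gg T$. Moreover $h(\theta,\theta')=\min_z h(\theta,z)+h(z,\theta')$, over $z$ in the Aubry set.
\item[(W2)] For such $z$, the function $h(z,\cdot)$ is a backward solution and $-h(\cdot,z)$ is a forward solution. Each backward solution satisfies $u=\min_z u(z)+h(z,\cdot)$ and is semiconcave on time slices. The dual statements hold for forward solutions. Through an interior point of a calibrated curve there passes no other calibrated curve.
\item[(W3)] A calibrated half-line is an orbit asymptotic to one static class. A long curve of small excess passes near the Aubry set. The Ma\~n\'e set is the union of the complete calibrated curves. These are the semi-static curves, that is, the curves whose segments minimize the action among curves of any duration. Solutions and calibrated curves pass to the limit when $A$ varies.
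\end{itemize}

We now state the generic conditions. We use the coverings on which $\ka\cdot\theta$ is defined modulo an integer, for some $\ka\in\Z^{n+1}$. We use the spaces $\mathcal A$ spanned by the constant forms and finitely many forms from a countable family, which is described in Section \ref{sec:conf}. The conditions are required for each such covering and space, and for each $Q\ge1$, with $A\in\mathcal A$ of norm at most $Q$.

Let $0<\sigma<1$ and $\zeta=\eps\sigma$. Curves $\gamma_0,\dots,\gamma_m$ are \emph{$(\sigma,T_1,T_2)$-independent} if there are sets $U_i\subset M$, with $\sigma$-neighborhoods $U_i^+$, such that
\begin{itemize}
\item $\gamma_i$ spends time at least $T_1$ over $U_i$ and at most $T_2$ over $U_i^+$;
\item for $l\ne i$, $\gamma_l$ spends time at most $\zeta\sigma^{n+1}T_1$ over $U_i^+$.
\end{itemize}

\begin{itemize}
\item[{[G0]}] There is $m$ such that the following holds whenever $\zeta$ is small enough and $\zeta^Q\le T_1\le T_2\le\zeta^{-Q}$. Put
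\begin{equation}\label{threshold}
e=\eps\,\zeta^\nu\sigma^{r+3n+4}\,T_1^2/T_2 .
\end{equation}
There are no $m+1$ independent curves of duration at most $\zeta^{-Q}$ which
\begin{itemize}
\item[(a)] are all closed and have action at most $e$, or
\item[(b)] all go from within $e$ of $z$ to within $e$ of $z'$ with action at most $h(z,z')+e$, where $z,z'$ are in the Aubry set.
\end{itemize}
\item[{[G1]}] There is $Q'$ such that the following holds whenever $e\le1$ and $\eps e$ is small enough. For $z$ in the Aubry set and $\theta\in M'$, some curve of duration at most $(\eps e)^{-Q'}$ goes from within $e$ of $z$ to $\theta$ with action at most $h(z,\theta)+e$. The same holds from $\theta$ to $z$.
\item[{[G2]}] The number of static classes is bounded, uniformly in $A$ and $\eps$. For $z,z'$ in distinct static classes, only finitely many curves are calibrated by $h(z,\cdot)$ and heteroclinic from the class of $z$ to that of $z'$.
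\end{itemize}

\begin{thm}\label{generic}
A prevalent $V$ satisfies {\rm[G0]--[G2]}.
\end{thm}

Theorem \ref{generic} is proved in Appendix \ref{sec:gen}. From now on $V$ is fixed and satisfies these conditions.

Let $\ka\in\Z^{n+1}$ be primitive with nonzero spatial part. The \emph{winding} of a closed curve is the increment of $\ka\cdot\theta$ along it. The \emph{face} of $c$ is the compact segment where $\alpha$ attains its minimum on $c+\R\ka$. We say that $c$ has a \emph{wall} if it is an interior point of its face.

Let $M_\ka$ be the infinite cyclic covering on which $\ka\cdot\theta$ is real valued. Given a second vector $\ka'$, we say that $c$ has a \emph{hole} if there are a continuous map $\pi:M\to\T^2$ homotopic to $(\ka'\cdot\theta,\ka\cdot\theta)$ and a nonempty open set $\Delta\subset\T^2$ such that no semi-static curve of $M_\ka$ passes over $\Delta$.

\begin{lem}\label{faces}
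\begin{enumerate}
\item If $\alpha(c+s\ka)>\alpha(c)$ for all $s>0$, then some point of the Aubry set lies on closed curves of positive winding and arbitrarily small action. The same holds with $-\ka$ in place of $\ka$.
\item Having a wall is an open condition, and the face of $c$ depends continuously on $c$. If $\alpha$ is constant on $c+[-s,s]\ka$, then $\ka\cdot\theta$ varies by $O(1/s)$ along each orbit of the Aubry set.
\end{enumerate}
\end{lem}

\begin{proof}
1. There are closed curves whose action is an arbitrarily small fraction of their winding. Cutting them, we get for each $N$ curves of arbitrarily small excess along which $\ka\cdot\theta$ increases by $N$.

Fix a tolerance. Two points close enough to the same static class can be joined, through a given point of that class, with excess below the tolerance and with bounded change of $\ka\cdot\theta$. By (W3), our curves come this close to the Aubry set at bounded intervals of time, during which $\ka\cdot\theta$ also changes by a bounded amount. For large $N$, two such passages are near the same class and far apart in $\ka\cdot\theta$, and we close the curve between them. Since there are finitely many classes, one of them serves for all tolerances.

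2. Let $u_\pm$ be solutions for $c\pm s\ka$, and let $g=\ka\cdot\theta+(u_+-u_-)/2s$. Along any curve, the difference of the two excesses is $2s\Delta g$. Their mean is the excess for $c$ with respect to $(u_++u_-)/2$. Thus $g$ is constant along orbits of the Aubry set of $c$, which gives the last claim, and $g$ mod $1$ is constant on each static class. Hence $g$ mod $1$ omits a value on a neighborhood of the Aubry set, and closed curves in that neighborhood have zero winding.

The Aubry set is upper semicontinuous in $c$. Indeed, by [G1] each of its points lies on a closed curve of small action and of duration between $1$ and a uniform bound, and such curves pass to the limit. So part 1 shows that every $c'$ near $c$ has a wall. This gives lower semicontinuity of faces. Upper semicontinuity is clear.
\end{proof}

\section{Normal forms}\label{sec:nf}

For a scale $K\ge1$ we put
\[
\mu=(\eps K^{-r})^{1/2},\quad \Th=\mu^{-\nu},\quad \vt=\Th^{1/r},\quad\lb=\mu^a,\quad K_+=K\vt^{2n+4},\quad K_1=K\vt^{C_1}.
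\]
One should think of $\mu$ as the resonant speed and of $1/K$ as the resonant length. We allow losses of powers of $\Th$ in speeds and of powers of $\vt$ in lengths.

Exponents written $C$, $C_i$ depend only on $n$. The constants $a>0$ and $C_1$ are chosen below, also depending only on $n$. Then $\nu$ is taken so small that all powers $\Th^C$ which occur are at most $\lb^{-1/10}$. Then $r$ is taken so large that all powers $\mu^{-C/r}$ which occur, in particular those of $K_1$, are at most $\Th$. Finally $\mu$ is assumed small, so that $\vt$ is large. The signs $\lesssim$, $\gtrsim$, $O(\cdot)$ hide constants independent of $\eps$ and $K$. Note that $K^\nu\le\vt^2$.

\subsection{An approximate complete integral}

We allow changes of variables on $M$ which preserve $t$ and are isotopic to the identity, together with the addition of a closed form. When they are uniformly bi-Lipschitz, they preserve the notions of Section \ref{sec:not} up to constants.

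A \emph{chart of scale $K$} consists of such variables, a ball $\mathfrak B\subset\R^n$, and functions $N(c)$, $S(\theta,c)$, $R(\theta,c)$, $c\in\mathfrak B$, satisfying
\begin{equation}\label{HJ}
H_\eps(x,c+\partial_xS,t)+\partial_tS=N(c)+R(\theta,c)
\end{equation}
and the following conditions.
\begin{itemize}
\item[(N1)] $I\lesssim D^2N\lesssim I$, $|\partial_xS|\le1$, $|\partial_x\partial_cS|\le\frac12$, $|\partial_c^2S|+|D^3N|\lesssim\Th$, and $|\partial_\theta^i\partial_cS|\lesssim K^{i-1}$ for $1\le i\le\ell$.
\item[(N2)] $|\partial_\theta^iR|\lesssim\mu^2\Th^5K^i$ for $i\le\ell-3$, and $|\partial_cR|\lesssim\mu^2\Th^6$.
\item[(N3)] If $\ka\neq0$ and $\ka\cdot(\nabla N(c),1)=0$ for some $c\in\mathfrak B$, then $|\ka|\ge K\vt^{-3}$.
\end{itemize}
For $H_0+\eps V$ and any fixed ball, $S=0$ and $N=H_0$ give a chart of scale $1$.

\begin{prop}\label{chart}
Let $\mathcal T$ be a torus as in Theorem \ref{local} or \ref{global}, with cohomology $c_0$ and frequency $\om_0$, and let $b$ be a constant. For $K\ge K_0$ there is a chart of scale $K$ on the ball of center $c_0$ and radius $bK^{-n-1}$, with $\nabla N(c_0)=\om_0$. The number $K_0$ and all constants are uniform for fixed $\eta$.
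\end{prop}

\begin{proof}
We straighten $\mathcal T$ using $\varphi$ and $u$, and measure $c$ from $c_0$. Up to a constant, the Hamiltonian becomes
\[
G(p)+\eps\sum p_ip_jG_{ij}(\theta,p),
\]
where $G(p)=\om_0\cdot p+O(|p|^2)$ is analytic and the $G_{ij}$ are bounded in $C^{\ell-2}$ near $p=0$. In Theorem \ref{local}, $G$ is linear and $\eps=1$. In Theorem \ref{global}, $G$ is a translate of $H_0$.

Let $K_-=K^{1-2\nu}$ and $d=K^{-n-1}$, so that $dK_-^{\tau+1}\le K^{-\nu}$. Mollify the $G_{ij}$ at scale $1/K_-$ with a kernel whose Fourier transform has compact support and equals $1$ near $0$. They become trigonometric polynomials of degree $K_-$ in $\theta$. The error is $O(K_-^{i-\ell+2})$ in $C^i$. The Taylor coefficients of order $q$ in $p$ are $O(K_-^q)$ in the $\ell^1$ norm of Fourier coefficients, which is an algebra norm.

For the mollified Hamiltonian we solve \eqref{HJ} up to a fixed order $J\ge r/\nu$ in $c$. We write $S=\sum_{2\le j\le J}S_j$ and $N=G+\sum_{2\le j\le J}N_j$, with $S_j$, $N_j$ homogeneous of degree $j$. The equation of order $j$ reads $\hat\om_0\cdot\partial_\theta S_j=N_j+(\text{known terms})$. The known terms carry a factor $\eps$, have degree $O(K_-)$ in $\theta$, and are at least quadratic in $c,\partial_xS_2,\dots,\partial_xS_{j-1}$. Solving costs $K_-^\tau$ and differentiating costs $K_-$. By induction,
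\[
\|N_j\|\lesssim\eps K_-^{(\tau+1)(j-2)},\qquad \|S_j\|\lesssim\eps K_-^{(\tau+1)(j-1)-1}.
\]
On $|c|\lesssim d$ this gives (N1), since $D^2N$ is close to the average of $\partial^2_{pp}H_\eps$ on $\mathcal T$.

The terms of order greater than $J$ contribute $O(\eps K^{-\nu J})$ to $R$, and the mollification contributes $O(\eps K_-^{2-\ell})$. Both are $O(\mu^2\Th^5)$. Each derivative costs at most $K$ in $\theta$ and $1/d$ in $c$, which gives (N2). Finally, a resonance meeting $\nabla N(\mathfrak B)$ satisfies $\eta|\ka|^{-\tau-1}\lesssim d$, whence (N3).
\end{proof}

\subsection{Normal form at a resonance}

Fix a chart and a primitive $\ka$ with $|\ka|\le K_+$. Let $c^*$ lie well inside $\mathfrak B$, with $\om^*=\nabla N(c^*)$ and $\ka\cdot\hat\om^*=0$.
\begin{itemize}
\item The point $c^*$ is \emph{simple} if $|\ka'\cdot\hat\om^*|\ge\mu\Th^{C_1}$ for all $\ka'\notin\Z\ka$ with $|\ka'|\le K_1$. We then put $\Lambda=\Z\ka$.
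\item The point $c^*$ is \emph{double} if $\ka'\cdot\hat\om^*=0$ for some $\ka'\notin\Z\ka$ with $|\ka'|\le K_1$, and if, with $\Lambda=\Z^{n+1}\cap\spn(\ka,\ka')$,
\begin{equation}\label{dioph}
|\ka''\cdot\hat\om^*|\ge(K_1|\ka''|)^{-C_2}\qquad\text{for }\ka''\notin\Lambda,\ |\ka''|\le\lb^{-200}.
\end{equation}
\end{itemize}
The exponent $C_2$ is fixed in Section \ref{sec:web}, independently of $a$ and $C_1$.

We use the angles $x+\partial_cS(\theta,c^*)$ and keep the name $\theta$. The \emph{slow torus} is the quotient of $M$ by the annihilator of $\Lambda$, with the quotient Euclidean metric and projection $\pi$. Its points are written $y$. Velocities are written $\dot x=\om^*+v$. For $q\in\spn\Lambda$, let $\mathsf Q(q)$ be the quadratic form $D^2N(c^*)$ evaluated on the spatial part of $q$.

\begin{lem}\label{nf}
After subtracting a closed form of class $c^*$, the Lagrangian becomes a function $L^*$ with
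\begin{equation}\label{crude}
|v|^2\lesssim L^*-W(y)+\rho,\qquad L^*-W(y)-\rho\lesssim|v|^2 .
\end{equation}
Here $W$ is a trigonometric polynomial of degree at most $\mu^{-C/r}$ on the slow torus, $\min W=0$, and $|\partial^iW|\lesssim\mu^2\Th^CK^i$ for $i\le\ell-3$. At a simple point $\rho=\mu^2\Th^{C-C_1/2}$, with $C$ independent of $C_1$. At a double point $\rho=\mu^3$.

At a double point, let $q\in\spn\Lambda$ and $|q|\le\mu\Th^C$. There is a function $g_q=O(\mu^{3/2})$ such that
\begin{equation}\label{fenchel}
L^*-(q+dg_q)(\dot\theta)\ge W-\tfrac12\mathsf Q(q)-\mu^{5/2}.
\end{equation}
Up to $2\mu^{5/2}$, equality holds along the orbits of a vector field with $|v|\lesssim|q|+\mu^{3/2}$. These orbits have slow displacement $T\,\nabla\mathsf Q(q)/2+O(\mu^{1/2}+\mu^{3/2}T)$ in time $T$.
\end{lem}

\begin{proof}
Differentiate \eqref{HJ} in $c$. Along the vector field $\partial_pH_\eps(x,c+\partial_xS,t)$, the angle $x+\partial_cS$ has velocity $\nabla N+\partial_cR$. By (N1), the bounds (N2) persist in the new angles.

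Truncate the Fourier series of $R(\cdot,c^*)$ at order $K_1$ in the simple case, and at order $\mu^{-4/r}$ in the double case. By (N2) the tail is at most $\rho/10$. Write the truncation as $U+\hat\om^*\cdot\partial_\theta S_1$, where $U$ collects the modes in $\Lambda$. The lower bounds on the divisors give $|\partial S_1|\le\mu\Th^{C-C_1}$ in the simple case and $|\partial S_1|\le\mu^2\Th^C$ in the double case.

Shift the momenta by $c^*+dS-dS_1$. At $p=0$ the new Hamiltonian equals $N(c^*)+U$ up to $\rho/2$, and its gradient in $p$ is $\om^*+o(\sqrt\rho)$. It is uniformly convex. Taking the Legendre transform, adding a constant, and setting $W=\max U-U$, we get \eqref{crude}.

For the second part, identify $q$ with its spatial part when it is added to $c^*$, and let
\[
g_q=S(\cdot,c^*+q)-S(\cdot,c^*)-q\cdot\partial_cS(\cdot,c^*).
\]
By \eqref{HJ} at $c^*+q$, the new Hamiltonian takes the value $\frac12\mathsf Q(q)-W+O(\mu^3\Th^C)$ on the form $q+dg_q$, time component included. Thus \eqref{fenchel} is Fenchel's inequality, with equality along the corresponding vector field. In the angles attached to $c^*+q$, this field equals $\nabla N(c^*+q)+O(\mu^2\Th^C)$. These angles differ from ours by $O(\Th|q|)$.
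\end{proof}

\section{Localization: walls and holes}\label{sec:loc}

We keep the notation of Lemma \ref{nf}. At a double point we change $\ka'$ so that $(\ka',\ka)$ is a basis of $\Lambda$.

\begin{thm}[Localization]\label{localize}
\begin{enumerate}
\item A simple or double point $c^*$ has a wall. A double point is interior to the set where $\alpha$ attains its minimum on the plane $c^*+\spn\Lambda$.
\item Let $c^*$ be double, and $c=c^*+q$ with $q\in\spn\Lambda$ and $|q|\le\mu\Th^C$. If the face of $c$ is reduced to $c$, then $c$ has a hole.
\end{enumerate}
\end{thm}

The proof occupies this section. We take $q=0$ in the simple case. The action for $c^*+q$ is $\int L^*-q(\dot\theta)+E\,dt$ for a constant $E$, and \eqref{crude} gives
\begin{equation}\label{E}
|q|^2\lesssim E+\max W+\rho,\qquad -\rho\le E,\qquad E-\rho\lesssim|q|^2 .
\end{equation}
For the lower bounds, use curves with constant $v$, closed up after a long time. Put $F=W+E$. Given a solution $u$, the function $w=u+q\cdot\theta$ is defined on the covering where the slow angles are real. Along every curve,
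\[
\Delta w=\int(L^*+E)\,dt-\text{excess}.
\]

\subsection{Curves of small excess do not backtrack}

Let $s_0=1/K_+$ in the simple case and $s_0=1/K_1$ in the double case. The systole of the slow torus is $\gtrsim s_0$.

\begin{lem}\label{low}
There is $f_1=\mu\Th^{-C}$ such that $\{W\le f_1^2\}$ is covered by a bounded number of balls of radius $s_0/\vt$. In the simple case $C$ does not depend on $C_1$.
\end{lem}

\begin{proof}
Suppose that $m+1$ points of this set are $s_0/\vt$-separated. Over each of them follow $v=0$ for a time $T=\mu^{-3}$, and close the curve in bounded time. For the class $c^*$, the action is $O(1+T(f_1^2+\rho))$. These curves are $(\sigma,T,2T)$-independent for $\sigma$ a small multiple of $s_0/\vt$. The threshold \eqref{threshold} is at least $\mu^2\Th^{-C'}T$, where in the simple case $C'$ does not depend on $C_1$. Take $f_1=\mu\Th^{-C'}$, and fix $C_1$ so that $\rho\le f_1^2\Th^{-10}$ in the simple case. This contradicts [G0].
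\end{proof}

Let $f_0=f_1\Th^{-4}$ in the simple case and $f_0=\lb\mu$ in the double case. Let $Z=\{F\le f_0^2\}$, which is contained in $\{W\le f_1^2\}$. Changing $f_0$ slightly, we may assume that $f_0^2$ is a regular value. By B\'ezout's theorem and Crofton's formula, $Z$ has at most $\Th$ components, and each has intrinsic diameter at most $\Th$.

\begin{lem}\label{back}
Every curve satisfies $\Delta w\ge-\text{\rm excess}-\Th^3f_0$. If its slow displacement $|\Delta y|$ is at least half the systole, then $\Delta w+\text{\rm excess}\gtrsim f_1|\Delta y|$.
\end{lem}

\begin{proof}
Two points over the same lifted component of $Z$ can be joined, in either order, by moving over this component with $|v|\lesssim f_0$ for a time of order $\Th/f_0$. We call this a \emph{$Z$-jump}. It has $\int(L^*+E)\lesssim\Th f_0$, so $w$ changes by $O(\Th f_0)$.

Follow the given curve. Whenever it meets a lifted component of $Z$, jump to its last visit to that component. We obtain a chain of arcs outside $Z$, separated by $Z$-jumps in distinct lifted components. On the arcs, $L^*+E\gtrsim|v|^2+F$, so $\Delta w+\text{excess}\gtrsim\int\sqrt F\,|dy|$.

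By Lemma \ref{low}, a path whose diameter is at least half the systole has length $\gtrsim$ its diameter in $\{W>f_1^2\}$. Among any $\lfloor\Th\rfloor+1$ consecutive jumps, two lie in different lifts of one component. The arcs between these two therefore have $\int\sqrt F|dy|\gtrsim f_1s_0$. This is much more than the loss $O(\Th^2f_0)$ in those jumps. Summing over consecutive blocks, we get
\begin{equation}\label{chain}
\begin{gathered}
\Delta w+\text{excess}+\Th^3f_0\gtrsim\int_{\rm arcs}\sqrt F\,|dy|,\\
\#\text{jumps}\lesssim\Th^2\Big(1+f_1^{-1}\int_{\rm arcs}\sqrt F\,|dy|\Big).
\end{gathered}
\end{equation}
Both claims follow, since $\Th^3f_0\ll f_1s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localize}, part 1]
For $q=0$, the function $w$ is periodic. By Lemma \ref{back}, a closed curve with slow homology $g$ has action $\gtrsim f_1|g|$. Hence $\alpha(c^*+q')\le\alpha(c^*)$ for all small $q'\in\spn\Lambda$. Convexity gives the result.
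\end{proof}

\subsection{A net of almost minimizing curves}

From now on we are in the situation of part 2. Let $f_*^2=\max F$. By Lemma \ref{low} and \eqref{E}, we have $\mu\Th^{-C}\le f_*\le\mu\Th^C$.

Let $g_0$ be a primitive period of the slow plane with $\ka\cdot g_0=0$. By (N3) and Minkowski's theorem, the slow torus has area $\lesssim\vt^6K^{-2}$. Hence $|g_0|\le\vt^C/K$. The covering $M_\ka$ lies over the \emph{annulus}, which is the quotient of the slow plane by $g_0$.

\begin{lem}\label{jump}
\begin{enumerate}
\item Two points at slow distance $s$ are joined by a curve with $|v|\lesssim f_*$, of slow diameter $O(s+\lb^{100})$, and with $\int(L^*+E)\lesssim f_*(s+\lb^{100})$. In particular, their values of $w$ differ by $O(f_*(s+\lb^{100}))$.
\item There is a disc $\mathbb D$ of radius $r_0=K^{-1}\vt^{-C}$ such that $4\mathbb D$ is embedded in the slow torus and $F\ge f_*^2/2$ on $4\mathbb D$.
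\item Let $\mathbb D'\subset2\mathbb D$ be a disc of radius $r'\ge K^{-1}\vt^{-C}$. A curve of excess at most $\mu\lb^{1/2}$ has slow length $\lesssim r'+|\Delta w|/f_*$ over $\mathbb D'$. The time it spends there is at most $1/f_*$ times such a bound.
\end{enumerate}
\end{lem}

\begin{proof}
1. Average a bump function of radius $\lb^{100}$ along the direction $\hat\om^*$ and expand it in Fourier series. The modes above $\lb^{-200}$ are negligible. By \eqref{dioph}, the linear flow comes $\lb^{100}$-close to every point of its fiber within time $\lb^{-C}$. We fix $a$ so small that this is at most $\mu^{-1/2}$. The two points are then joined by a straight line with $|v|\lesssim f_*$ and duration of order $(s+\lb^{100})/f_*$.

2. We have $f_1^2\le\max W\le2f_*^2$. Interpolation between the $C^0$ and $C^{\ell-3}$ norms gives $|\nabla W|\lesssim K\vt^C\max W$. Center $\mathbb D$ at a maximum of $W$.

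3. Consider the maximal arcs over $2\mathbb D'$ which meet $\mathbb D'$. On them $L^*+E\gtrsim|v|^2+f_*^2$. Each one which reaches $\partial(2\mathbb D')$ has $\int(L^*+E)\gtrsim f_*r'$. By Lemma \ref{back}, $w$ decreases by at most $2\mu\lb^{1/2}\ll f_*r'$ between two of them. Hence $\int(|v|^2+f_*^2)\,dt\lesssim|\Delta w|+f_*r'$ over these arcs.
\end{proof}

By Lemma \ref{faces} there are points $z_\pm$ of the Aubry set which lie on closed curves of winding of sign $\pm$ and of arbitrarily small action. Fix two such curves, with action less than $\mu\lb^{100}$. We call the union of their slow projections the \emph{net}.

By Lemma \ref{back}, $q$ is positive on both slow homology classes. Since the windings have opposite signs, these classes are independent. A loop disjoint from the net has zero intersection number with both, so it is contractible. It follows that the components of the complement of the lifted net are bounded and inject into the slow torus. We call them \emph{cells}.

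\begin{lem}\label{cross}
Any two points of $M_\ka$ lying over the net are joined, in $M_\ka$, by a curve of excess at most $\mu\lb^{99}$ for every solution $u$.
\end{lem}

\begin{proof}
By Lemma \ref{jump}, it suffices to join an arbitrary lift of $z_+$ to an arbitrary lift of $z_-$, and conversely, with excess $O(f_*\lb^{100})$. We treat the first case.

Call $\ka\cdot\theta$ the height. By concatenating closed curves, we find a curve from the lift of $z_+$ up to any large height, and a curve from that height down to the lift of $z_-$. Both can be taken of arbitrarily small excess. Each contains an arc crossing the same tall band of the annulus.

Suppose that these two arcs have disjoint projections to the annulus. Their lifts then have the same order at the top and at the bottom of the band. So their slow displacements are opposite, up to $\pm g_0$. Since $w-q\cdot\theta$ is bounded, the two increments $\Delta w$ have bounded sum. But both are large and positive by Lemma \ref{back}. The projections therefore meet, and we switch from one curve to the other by Lemma \ref{jump}.
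\end{proof}

\subsection{Short closed curves}

Put
\[
\mathcal Q=\{\theta:\ h(z_+,\theta)+h(\theta,z_+)\le\mu\lb^{90}\}.
\]
By Lemma \ref{cross}, $\mathcal Q$ contains all points over the net. It also contains every point which lies between two passages over the net on a curve of excess $O(\mu\lb^{95})$.

\begin{lem}\label{short}
Let $\theta\in\mathcal Q$ lie over $\mathbb D$. There is a closed curve with $|v|\lesssim f_*$, of duration at most $\mu^{-2}$ and action at most $\mu\lb^{1/2}$, which passes over $\pi(\theta)$, leaves $2\mathbb D$, and has $|\Delta w|\lesssim f_*|g_0|$.
\end{lem}

\begin{proof}
By Lemma \ref{cross}, $\theta$ lies on a closed curve $\Gamma$ of action $O(\mu\lb^{90})$ and zero winding. We include in $\Gamma$ one of the curves forming the net, so that its slow diameter is not small. It may be extremely long. We shall extract from it a single turn around the annulus.

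\emph{Local form of the action.} Let $\|\cdot\|$ be the Euclidean norm on the slow plane dual to $\sqrt{\mathsf Q}$. Up to an error $O(\mu\lb^{99})$, we regard $w$ as a function of $y$. Let $y$ satisfy $F(y)\ge f_0^2/2$, and put $f=\sqrt{2F(y)}$. Within distance $O(\lb^{20})$ of $y$, the function $\sqrt{2F}$ varies by at most $\mu\lb^{18}$. We claim that, in this region:
\begin{itemize}
\item[(i)] every curve has $\int(L^*+E)\ge f\|\Delta y\|-\mu\lb^{37}$;
\item[(ii)] any two points are joined by a curve with $|v|\lesssim f_*$ and $\int(L^*+E)\le f\|\Delta y\|+\mu\lb^{37}$.
\end{itemize}
For (i), use \eqref{fenchel} with a form $q'$ dual to the direction of $\Delta y$, such that $\frac12\mathsf Q(q')$ is the local minimum of $F$ minus $\mu^{5/2}$. For (ii), follow the vector field attached to $q'$, and finish with Lemma \ref{jump}. Thus $\Delta w\le f\|\Delta y\|+\mu\lb^{37}$ in this region, with equality up to $O(\mu\lb^{37})$ along $\Gamma$.

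\emph{The direction of $\Gamma$.} Suppose in addition that $y$ is on $\Gamma$. Let $y+\lb^{20}e_+$ and $y-\lb^{20}e_-$ be the first points of $\Gamma$ at distance $\lb^{20}$ in the future and in the past. Comparing with these two points, we get for $\|y'\|\le10\lb^{30}$
\[
f\langle e_+,y'\rangle-O(\mu\lb^{37})\le w(y+y')-w(y)\le f\langle e_-,y'\rangle+O(\mu\lb^{37}).
\]
Applying this to $\pm y'$ gives
\begin{equation}\label{affine}
w(y+y')-w(y)=f\langle e_+,y'\rangle+O(\mu\lb^{37}).
\end{equation}

Replace the projection of $\Gamma$ by a closed oriented polygon in the annulus, passing through $\pi(\theta)$. Its vertices are successive exit points from discs of radius about $\lb^{30}$. We perturb it into general position. By (i), \eqref{affine} and $f\gtrsim\lb\mu$, every edge passing within $2\lb^{30}$ of $y$ makes an angle $O(\lb^3)$ with $e_+$. This holds no matter when $\Gamma$ traverses that edge.

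Consequently, let an oriented path made of pieces of edges start outside $Z$ and have length $l\le\lb^{30}$. Then $\Delta w\ge fl-\mu\lb^{35}$ along it. By (ii), it can be replaced by a curve of excess $O(\mu\lb^{35})$.

\emph{Extraction.} In the finite oriented graph formed by the polygon, take a shortest cycle through $\pi(\theta)$. It is a simple closed curve in the annulus, so its class is $0$ or $\pm g_0$. By Lemma \ref{jump}, it has $|\Delta w|\lesssim f_*|g_0|$. It leaves $2\mathbb D$, since $w$ increases along it there.

Lift this cycle to the plane and introduce $Z$-jumps as in Lemma \ref{back}. On each remaining arc, $\Delta w+O(\mu\lb^{35})\gtrsim\int\sqrt F|dy|$. The proof of \eqref{chain} applies and gives at most $\Th^C$ jumps and $\int\sqrt F|dy|\le\mu\Th^C$. So the arcs split into at most $\lb^{-32}$ pieces of length at most $\lb^{30}$. Replace each piece and each jump by a curve, as above. We obtain a closed curve of action $O(\mu\lb^3+\Th^C\lb\mu)$, with the stated speed and duration.
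\end{proof}

\subsection{Proof of Theorem \ref{localize}, part 2}

We use [G0] twice, together with the following remark. Suppose that each of $N_0$ discs is assigned a curve, and that each curve meets at most $N_1$ of the discs. Then one can select $N_0/(2N_1+1)$ discs so that no selected curve meets another selected disc. Indeed, every subgraph of the conflict graph has a vertex of degree at most $2N_1$.

\emph{Step 1: $\pi(\mathcal Q)$ misses a disc.} Let $\delta=K^{-1}\vt^{-C}$ be so small that $r_0^2\ge\vt\,\delta\,(r_0+|g_0|)$. Place discs of radius $\delta/10$ on a grid of mesh $\delta$ in $\mathbb D$. Suppose that each of them meets $\pi(\mathcal Q)$, and take the curve given by Lemma \ref{short} for each.

Such a curve spends time $T_1\gtrsim\delta/f_*$ over the concentric disc of radius $\delta/5$. By Lemma \ref{jump}, it spends time $T_2\lesssim(r_0+|g_0|)/f_*$ over $2\mathbb D$, and it meets $O((r_0+|g_0|)/\delta)$ of the concentric discs of radius $\delta/3$. So we can select $\gtrsim\vt$ of these curves which are independent, with $\sigma$ a small multiple of $\delta$. The threshold \eqref{threshold} is at least $\mu\Th^{-C}$, which exceeds $\mu\lb^{1/2}$. Since $\zeta\le\mu^{2/r}$, all times are bounded by fixed powers of $\zeta^{\pm1}$. This contradicts [G0](a). Hence $\pi(\mathcal Q)$ misses a disc $\mathbb D_0\subset\mathbb D$ of radius $\delta/10$.

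\emph{Step 2: almost minimal connections miss a disc.} Let $\mathcal Q'$ be the set of $\theta$ such that
\[
h(z,\theta)+h(\theta,z')\le h(z,z')+\mu\lb^{95}
\]
for some $z,z'$ in the Aubry set. We may take $z,z'$ from a fixed set of representatives of the static classes. Place discs of radius $\delta/10\vt$ on a grid of mesh $\delta/\vt$ in $\frac14\mathbb D_0$, discarding those near the representatives. Suppose that each of them meets $\pi(\mathcal Q')$. By [G2], $\gtrsim\vt^2$ of them do so with the same pair $(z,z')$.

For each of these discs, [G1] gives a curve over it which goes from near $z$ to near $z'$. Its excess for $h(z,\cdot)$ is $O(\mu\lb^{95})$, and its duration is bounded by a fixed power of $1/\zeta$. This curve cannot pass over $\mathbb D_0$ between two passages over the net, by Step 1. Distinct lifts of $\mathbb D_0$ lie in distinct cells. So its visits to $\mathbb D_0$ form at most two blocks, each in a single lift.

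Along each block $|\Delta w|\lesssim f_*\delta$. By Lemma \ref{jump}, the curve has length $O(\delta)$ and spends time $O(\delta/f_*)$ over $\frac12\mathbb D_0$. It therefore meets $O(\vt)$ of the small discs, even after enlarging them threefold. It spends time $\gtrsim\delta/(\vt f_*)$ over the double of its own disc, since crossing that region has $\int|v|^2\lesssim f_*\delta/\vt$. As in Step 1 we select $\gtrsim\vt$ independent curves, and now contradict [G0](b). Hence $\pi(\mathcal Q')$ misses a disc $\Delta$.

\emph{Step 3: semi-static curves of $M_\ka$ lie in $\mathcal Q'$.} Let $\theta$ be a point on such a curve. If the past of $\theta$ meets the net, pick a point $\theta_1$ there and put $z=z_+$. Otherwise the past stays in one cell and has bounded action, so it accumulates on a point $z$ of the Aubry set. We then pick $\theta_1$ on the curve very close to $z$, and treat it as in the first case if $z$ is over the net. Define $\theta_2$ and $z'$ in the same way in the future.

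Complete the segment from $\theta_1$ to $\theta_2$ to a curve from $z$ to $z'$. By Lemma \ref{cross}, this curve minimizes the action up to $O(\mu\lb^{99})$ among curves with the same endpoints in $M_\ka$. Compare it with a curve in $M$ which almost realizes $h(z,z')$. If the latter meets the net, Lemma \ref{cross} gives it the required endpoints in $M_\ka$ at a cost $O(\mu\lb^{99})$. If it does not, then both curves stay in the cell of $z$, and their endpoints already agree because cells inject. In both cases $\theta\in\mathcal Q'$. Thus $\Delta$ is a hole. \qed

\section{Variational construction}\label{sec:var}

Let $\Omega$ be an open subset of $T\T^n\times\T$, invariant under the Euler--Lagrange flow of $L$. We lift it to all coverings. A system $A$ is \emph{regular} if $\supp dA$ is disjoint from its Ma\~n\'e set. We say that $\Omega$ \emph{reaches} a static class if it contains, with its velocity, a forward calibrated half-line asymptotic to that class. For $z$ in the Aubry set, let
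\[
\mathcal U(z)=\{\theta:\ h(z,\theta)<h(z,z')+h(z',\theta)\ \text{ for all $z'$ in other static classes}\}.
\]
This set is open by [G2].

\subsection{Arnold's mechanism}

\begin{lem}\label{transfer}
Let $A',A''$ be regular systems. Let $u$ be a backward solution of $A'$ and $\bar u$ a forward solution of $A''$. Let $B$ be a closed ball in a time slice, and let $f$ satisfy $df=A'-A''$ on $B$. Assume the following.
\begin{enumerate}
\item The minimum of $u+f-\bar u$ on $B$ is not attained on $\partial B$.
\item The half-lines calibrated by $u$ which end in $B$ avoid $\supp dA'$. Those calibrated by $\bar u$ which start in $B$ avoid $\supp dA''$.
\item Either $\Omega$ reaches all static classes of $A'$, or $u=h(z,\cdot)$, $B\subset\mathcal U(z)$ and $\Omega$ reaches the class of $z$.
\end{enumerate}
Then $\Omega$ contains a half-line calibrated by $\bar u$ which starts in $B$. If $A'$ and $A''$ are the same closed form on two coverings, we may take for $B$ a whole slice of a common covering.
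\end{lem}

\begin{proof}
Write $u=\min_ia_i+h(z_i,\cdot)$, with one $z_i$ in each class, or with the single term $h(z,\cdot)$ in the second case of 3. In the first case, replace $a_i=u(z_i)$ by a convex combination with the mean of the numbers $h(z_j,z_i)$, giving this mean a small weight. Then $a_j<a_i+h(z_i,z_j)$ for $i\ne j$, and assumptions 1 and 2 persist. In both cases, if the index $i$ attains the minimum at $\theta\in B$, then $\theta\in\mathcal U(z_i)$.

Take $x_i$ far along a half-line in $\Omega$ asymptotic to the class of $z_i$. This half-line is calibrated by $-h(\cdot,z_i)$, and $x_i$ is an interior point of it. So there is a smooth function $\phi_i\ge-h(\cdot,z_i)$ on a ball $B_i$ around $x_i$ in its slice, with equality only at $x_i$. If $B_i$ is small, the velocities corresponding to $d\phi_i$ lie in $\Omega$.

For $\theta\in B$, let $\tilde u(\theta)$ be the minimum of $a_i+\phi_i(x)+\text{action}$. The minimum is taken over all $i$ and all curves from $x\in B_i$ to $\theta$ with duration in $[T,T']$. By (W1), when $x_i$ is close to its class we have $h(x,\theta)=h(x,z_i)+h(z_i,\theta)$ for $x\in B_i$ and for those $\theta$ at which $i$ nearly attains the minimum. Hence $\tilde u\to u$ uniformly on $B$ as $T\to\infty$, $T'\gg T$. Moreover the minimizing curves start near the $x_i$, in the interior of $B_i$, and therefore start in $\Omega$.

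As the $x_i$ approach their classes and $T\to\infty$, the excess of these curves for $u$ tends to $0$. Their limits lie in the Ma\~n\'e set or on calibrated half-lines ending in $B$. So, for suitable choices, they avoid $\supp dA'$ and are orbits of $L$ contained in $\Omega$.

The function $\tilde u+f-\bar u$ has an interior minimum on $B$. Both $\tilde u$ and $-\bar u$ are semiconcave, so they are differentiable there, and $d\tilde u+A'=d\bar u+A''$. Thus the minimizing curve which ends at this point continues as the half-line calibrated by $\bar u$.
\end{proof}

\begin{prop}\label{arnold}
\begin{enumerate}
\item If $\Omega$ reaches one static class of a regular system, it reaches all of them. We then say that $\Omega$ reaches the system.
\item Let $A$ have at least two static classes, and let $Y\supset\supp dA$ be a closed set disjoint from its Ma\~n\'e set. For $A'\in\mathcal A$ close to $A$ with $\supp dA'\subset Y$, the set $\Omega$ reaches $A'$ if and only if it reaches $A$.
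\end{enumerate}
\end{prop}

\begin{proof}
1. Call an ordered pair of distinct classes, with points $z,z'$, \emph{adjacent} if $h(z,z')<h(z,z'')+h(z'',z')$ for $z''$ in every other class. Any two classes are linked by a chain of adjacent pairs: decompose $h(z,z')$ into as many steps as possible.

For an adjacent pair, the function $h(z,\cdot)+h(\cdot,z')$ attains its minimum on the two classes and on a nonempty set of heteroclinic curves from the first to the second \cite{CP,Be}. There are finitely many of these curves by [G2]. Any point $\theta$ on one of them is therefore a strict local minimum in its time slice. By adjacency, $\theta\in\mathcal U(z)$, and the half-lines calibrated by $-h(\cdot,z')$ which start near $\theta$ converge to the class of $z'$. Apply Lemma \ref{transfer} on a small ball around $\theta$. Assumption 2 holds by (W2) and (W3), since the heteroclinic curve is in the Ma\~n\'e set. So $\Omega$ reaches the second class if it reaches the first.

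2. Consider a sequence $A_j\to A$ of such systems. They are regular for large $j$ by (W3). Suppose first that $\Omega$ reaches all the $A_j$. Along a subsequence, backward solutions $u_j$ of $A_j$ converge to a backward solution $u$ of $A$.

The relation $u(z')=u(z)+h(z,z')$ is a partial order on static classes. Near a minimal class, with point $z$, we have $u=u(z)+h(z,\cdot)$. Take a heteroclinic curve from this class to an adjacent one, with point $z'$, and a small ball $B$ around a point far in its past. Then $u+h(\cdot,z')$ has a strict interior minimum on $B$. Since $B\cap Y=\emptyset$, the form $A_j-A$ has a primitive on $B$, which tends to $0$. For large $j$, Lemma \ref{transfer} applies to $u_j$ and $-h(\cdot,z')$, assumption 2 following again from (W2) and (W3). Hence $\Omega$ reaches $A$.

Conversely, suppose that $\Omega$ reaches $A$. Along a subsequence, forward solutions $\bar u_j$ of $A_j$ converge to a solution which equals $-h(\cdot,z')$ plus a constant near some class. Take a heteroclinic curve arriving at this class from an adjacent one, with point $z$, and a small ball around a point far in its future. Lemma \ref{transfer}, applied to $h(z,\cdot)$ and $\bar u_j$, shows that $\Omega$ reaches $A_j$ for large $j$. This proves part 2, by contradiction.
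\end{proof}

We write $c\sim c'$ if every invariant open set which reaches one of these two classes reaches the other. By the last sentence of Lemma \ref{transfer}, it does not matter on which covering this is tested.

\subsection{From holes to walls}\label{sec:conf}

Let $\bar\alpha(c)=\min_s\alpha(c+s\ka)$. By convex duality, $-\bar\alpha(c)$ is the infimum of the mean of $L-c(\dot\theta)$ over closed curves of zero winding.

\begin{prop}\label{confine}
Let $c(s)$, $0\le s\le1$, be a continuous path of classes, each lying in its own face, such that $c(0)$ and $c(1)$ have walls. Suppose that for each $s$, either $c(s)$ has a wall, or it has a hole and $\bar\alpha(c(s)+\phi\ka')$ is not constant for $\phi$ near $0$. Then $c(0)\sim c(1)$.
\end{prop}

\begin{proof}
\emph{The modified systems.} Given a hole, we may shrink $\Delta$ to a closed rational square, and replace $\pi$ by a linear map plus a rational trigonometric polynomial. Avoiding $\pi^{-1}(\Delta)$ is then an open condition on $c$, because limits of semi-static curves of $M_\ka$ are semi-static.

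The set of $s$ without a wall is compact. Choose finitely many holes $(\pi_i,\Delta_i)$ and continuous functions $\chi_i(s)\in[0,1]$, vanishing at $0$ and $1$, such that $\sum\chi_i>0$ on this set and the $i$-th hole is a hole for all $s\in\supp\chi_i$.

Let $(X,Y)$ be coordinates on $\T^2$, and let $N\gg N_1\gg1$ be integers. Let $b_i(X)$ be a bump function of integral $1$ supported in the horizontal side of $\Delta_i$. Let $\beta_i(Y)\in[-1,1]$ be an $N$-periodic function which is locally constant outside the lifts of the vertical side of $\Delta_i$. Up to transitions of length at most $1$, it equals $1$ on $[0,N_1]$, $-1$ on $[N_1,2N_1]$, and $0$ on $[2N_1,N]$. On the covering where $\ka\cdot\theta$ is defined modulo $2N$, put
\[
A_i=\pi_i^*\big(\beta_i(Y)\,b_i(X)\,dX\big),\qquad A(s)=c(s)+\phi\sum_i\chi_i(s)A_i .
\]
With one choice of $b_i$, $\beta_i$ for each set of data, the $A_i$ form the countable family announced in Section \ref{sec:not}.

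The form $dA_i$ is supported over $\Delta_i$. The covering has two \emph{active bands}, of height $2N_1+O(1)$, outside which $A(s)=c(s)$. We call the two complementary bands \emph{neutral}. Each active band contains two strips of height $N_1-O(1)$, where $A(s)$ is closed and cohomologous to $c(s)\pm\phi\sum\chi_i(s)\ka'$.

\emph{Regularity.} If $\phi$ is small enough, independently of $N_1$ and $N$, then the Ma\~n\'e set of $A(s)$ avoids $\pi_i^{-1}(\Delta_i)$ whenever $s\in\supp\chi_i$. Otherwise, lift offending semi-static curves to $M_\ka$ and let $\phi\to0$. Both $A(s)-c(s)$ and $\alpha(A(s))-\alpha(c(s))$ are $O(\phi)$. In the limit we get a semi-static curve of $M_\ka$ for some $c(s)$, $s\in\supp\chi_i$, passing over $\Delta_i$. This is a contradiction. We fix such a $\phi>0$.

\emph{The critical value.} There are $s_*>0$ and $N_1$ such that, for all large $N$ and all $s$,
\begin{equation}\label{gain}
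\alpha(A(s))\ge\alpha(c(s)\pm s_*\ka).
\end{equation}
By compactness it suffices to prove this near a given value of $s$.

If $c(s)$ has no wall, convexity gives $\bar\alpha(c(s)\pm\phi\sum\chi_i(s)\ka')>\alpha(c(s))$ for one of the signs. A closed curve of zero winding witnesses this inequality, and for large $N_1$ it fits in the corresponding strip. So $\alpha(A(\cdot))-\alpha(c(\cdot))$ has a positive lower bound near $s$, which gives \eqref{gain}.

If $c(s)$ has a wall, then by Lemma \ref{faces} the nearby classes lie inside their faces with a uniform margin, and their Aubry orbits have bounded height. For large $N$ these orbits fit in a neutral band. Hence $\alpha(A(\cdot))\ge\alpha(c(\cdot))=\alpha(c(\cdot)\pm s_*\ka)$ near $s$.

\emph{Two static classes.} By \eqref{gain}, an arc contained in a neutral band has action at least $s_*|\Delta(\ka\cdot\theta)|-O(1)$. An arc with both endpoints in the same active band has action at least $-C(N_1)$, with $C(N_1)$ independent of $N$. Indeed, it can be closed up inside that band at bounded cost.

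Consider a closed curve through a point and through its image under the deck transformation of height $N$. It meets an active band and the middle of a neutral band. Cut it into the maximal neutral arcs which reach the middle, and the arcs between them. Each arc of the first kind has action at least $s_*(N-2N_1)-O(1)$. Each arc of the second kind has both endpoints in one active band. For large $N$ the total action is therefore at least $1$. So no static class of $A(s)$ is invariant under this deck transformation, which preserves $A(s)$. Thus $A(s)$ has at least two static classes.

By Proposition \ref{arnold}, whether $\Omega$ reaches $A(s)$ is locally constant in $s$. Since $A(0)=c(0)$ and $A(1)=c(1)$, the proof is complete.
\end{proof}

\subsection{The web of resonances at one scale}\label{sec:web}

Consider a chart whose ball has center $c_0$ and radius $bd$, where $d\ge K^{-n-1}$ and $b$ is a large constant. Let $\mathcal R$ be the set of primitive $\ka$ with $|\ka|\le K_+$ whose hyperplane $\{\ka\cdot\hat\om=0\}$ passes within $d$ of $\nabla N(c_0)$.

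\begin{prop}\label{web}
Suppose that the normals of these hyperplanes are $\frac1{10}$-dense among all directions. Then there is an equivalence class $\mathcal C$ of $\sim$ with the following property. For each $\ka\in\mathcal R$, and all $c\in B(c_0,d)$ outside a set of relative measure $1/\vt$, the midpoint of the face of $c$ has a wall and belongs to $\mathcal C$.
\end{prop}

\begin{proof}
\emph{Avoiding triple resonances.} For independent integer vectors $\ka_1,\ka_2,\ka_3$ with $|\ka_1|,|\ka_2|\le K_1$, put $\varrho=(K_1|\ka_3|)^{-C_3}$. Call $\om$ \emph{good} if $\max_i|\ka_i\cdot\hat\om|\ge\varrho^2$ for all such triples, and \emph{very good} if this maximum is always at least $\varrho$.

Inside the hyperplane of $\ka$, the set where a given triple violates one of these conditions is empty, or lies near an affine subspace of codimension at least $2$. By Cramer's rule, it lies within distance $\varrho^2$, respectively $\varrho$, of that subspace, up to a fixed power of $K_1|\ka_3|$. Inside the intersection of two of our hyperplanes, the same holds with codimension at least $1$.

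Take $C_3=C_3(n)$ large and sum over the triples. Very good points then have relative measure $1-O(K_1^{-2})$ in the hyperplanes, and in their intersections, within distance $O(d)$ of $\nabla N(c_0)$. Moreover, any two very good points of a hyperplane are joined in it by two segments of good points. Indeed, the segment from a very good point to a random point meets the bad set of a given triple with probability at most $\varrho$ times a fixed power of $K_1|\ka_3|$.

\emph{Moving along one hyperplane.} Through $\nabla N$, regard such a path of good frequencies as a path of points $c^*$. Let $c$ be the midpoint of the face of $c^*$. It varies continuously by Lemma \ref{faces}. If $c^*$ is simple, then $c^*$, and hence $c$, has a wall by Theorem \ref{localize}.

Otherwise $|\ka'\cdot\hat\om^*|<\mu\Th^{C_1}$ for some $\ka'\notin\Z\ka$ with $|\ka'|\le K_1$. The spatial parts of $\ka$ and $\ka'$ are independent, since otherwise this quantity would be at least $1/K_+$. By convexity of $N$, there is a point $c^{**}$ with $c^*-c^{**}\in\spn(\ka,\ka')$ modulo $dt$ and $|c^*-c^{**}|\le\mu\Th^C$, at which both resonances are exact.

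Take $C_2=2C_3+1$, and $a$ so small that $\varrho^2\ge\mu^{1/4}$ for $|\ka_3|\le\lb^{-200}$. Then goodness implies \eqref{dioph}, so $c^{**}$ is double. It also implies that $\spn(\ka,\ka')$ is constant on each interval of non-simple points of the path.

We have $\alpha(c)\le\alpha(c^*)$ on the line $c^*+\R\ka$. So \eqref{E} gives $c=c^{**}+q$ with $|q|\le\mu\Th^C$. By Theorem \ref{localize}, either $c$ has a wall, or its face is a point and it has a hole. In the latter case $\bar\alpha(c+\phi\ka')$ is not constant near $\phi=0$. If it were, the line $c+\R\ka$ would cross the interior of the convex set where $\alpha$ is minimal on $c^{**}+\spn\Lambda$, since that set has nonempty interior. The face of $c$ would then not be a point.

Cut the path at simple points and apply Proposition \ref{confine} to each piece. We find that the midpoints attached to the two ends of the path are equivalent, provided both have walls.

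\emph{Changing hyperplane.} Two hyperplanes of $\mathcal R$ at angle at least $\frac1{10}$ meet within distance $O(d)$ of $\nabla N(c_0)$. A very good point of their intersection is double, so it has a wall for both vectors. By Proposition \ref{confine} it is equivalent to the midpoints of both of its faces. Any two hyperplanes of $\mathcal R$ make such an angle with a third one.

Hence the midpoints attached to all simple very good points, for all $\ka\in\mathcal R$, are equivalent. Each line $c+\R\ka$ with $c\in B(c_0,d)$ meets the resonance of $\ka$ in one point, and this correspondence is bi-Lipschitz. Since $\mu\Th^{C_1}$ is smaller than any fixed power of $1/K_1$, all but a fraction $1/\vt$ of these points are simple and very good.
\end{proof}

\subsection{Proof of Theorems \ref{local} and \ref{global}}

Let $\mathcal T$ be one of the tori, with cohomology $c_0$ and frequency $\om_0$, and let $d=K^{-n-1}$. Consider the unimodular lattice of vectors
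\[
(k/K,\ K^n\,\ka\cdot\hat\om_0),\qquad \ka=(k,k_0)\in\Z^{n+1}.
\]
Its first minimum is $\gtrsim K^{-\nu}$. By Minkowski's second theorem, its covering radius is $O(K^{n\nu})$. For a unit vector $e\in\R^n$, approximate $(K^{(n+1)\nu}e,0)$ by a lattice vector. We obtain $\ka$ with
\begin{equation}\label{kappa}
|\ka|\lesssim K^{1+(n+1)\nu},
\end{equation}
whose hyperplane has normal within $O(K^{-\nu})$ of $e$ and passes within $O(dK^{-\nu})$ of $\om_0$. Dividing, we may take $\ka$ primitive.

So Proposition \ref{web} applies to the charts of Proposition \ref{chart}, for $K\ge K_0$ and $\mu$ small. It gives a class $\mathcal C(\mathcal T,K)$. A vector \eqref{kappa} chosen at scale $2K$ belongs to $\mathcal R$ at both scales $K$ and $2K$. The exceptional sets have small relative measure, so $\mathcal C(\mathcal T,K)=\mathcal C(\mathcal T,2K)$. We call this class $\mathcal C(\mathcal T)$. It contains elements converging to $c_0$.

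The same argument gives $\mathcal C(\mathcal T)=\mathcal C(\mathcal T')$ when the cohomologies and the frequencies of the two tori differ by at most $d/10$, for one admissible $K$. In Theorem \ref{local} we fix $K$ large in terms of $\eta$ and $V$. The tori of class $\eta$ then fall into finitely many families, on each of which $\mathcal C(\mathcal T)$ is constant.

In Theorem \ref{global}, all $K\ge K_0$ are admissible when $\eps$ is small, and $K_0$ does not depend on $\eps$. We also use the chart of scale $1$, with $d$ a large constant. There $K_+\to\infty$ as $\eps\to0$. So its set $\mathcal R$ has dense normals and contains the vectors \eqref{kappa} of scale $K_0$, for all the tori. Its exceptional sets have relative measure tending to $0$. Hence all the $\mathcal C(\mathcal T_\om)$, $\om\in\mathcal D_\eta$, coincide.

It remains to construct an orbit for a family of tori with a common class $\mathcal C$. Let $O_1,O_2,\dots$ list, each infinitely often, those sets of a countable basis of the phase space which meet one of the tori. A KAM torus is a minimal set, and it is the Ma\~n\'e set of its cohomology. By (W3) there is therefore $c_j\in\mathcal C$ such that every orbit asymptotic to the Aubry set of $c_j$ visits $O_j$ at arbitrarily large times.

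We construct nested balls $B_j$ such that the invariant open set $\Omega_j$ generated by $B_j$ reaches $c_j$. Let $B_1$ be a ball around a point of the Aubry set of $c_1$ in phase space. Since $c_j\sim c_{j+1}$, the set $\Omega_j$ reaches $c_{j+1}$. So $B_j$ contains a point whose forward orbit ends in a calibrated half-line for $c_{j+1}$. Let $B_{j+1}$ be a ball around this point, with closure in $B_j$, so small that all its points visit $O_{j+1}$ after time $j$. A point of $\bigcap B_j$ has all the tori in its $\om$-limit set.

Finally, let $c\in\mathcal C$ have a wall. Its Aubry set in phase space is disjoint from $\mathcal T$, because $\ka\cdot\theta$ is bounded along its orbits and unbounded along those of $\mathcal T$. Add to the list $(O_j)$, infinitely often, a neighborhood of this Aubry set at positive distance from $\mathcal T$. The resulting orbit shows that $\mathcal T$ is Lyapunov unstable. \qed

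\appendix

\section{Generic conditions}\label{sec:gen}

We prove Theorem \ref{generic}. There are countably many choices of covering, space $\mathcal A$ and integer $Q$, so we fix one.

\begin{lem}\label{isolation}
Let $f$ be a convex function on $\R^m$ whose subgradients lie in a cube of side $R$. Consider the points $\xi$ at which the set of $e$-subgradients contains a ball of radius $\varrho$. They form a set of outer measure $O((eR/\varrho^2)^m)$, with a constant depending only on $m$.
\end{lem}

\begin{proof}
Let $\xi$ be such a point, and let $g$ be in the concentric ball of radius $\varrho/2$. Then
\[
f(\xi')-f(\xi)-g\cdot(\xi'-\xi)\ge\tfrac12\varrho|\xi'-\xi|-e .
\]
So $g$ is a subgradient at some point of $B(\xi,2e/\varrho)$. Disjoint sets have subgradient images which are disjoint up to measure zero. Hence there are $O((R/\varrho)^m)$ disjoint balls of this kind. A maximal disjoint family, with doubled radii, covers the set.
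\end{proof}

\begin{proof}[Proof of {\rm[G0]}]
Fix dyadic intervals for $\eps,\sigma,T_1,T_2$, and choose $j$ so that $2^{-j}$ is a small fixed multiple of $\sigma$. Suppose that curves $\gamma_0,\dots,\gamma_m$ violate [G0]. For $1\le i\le m$ there is a bump $\psi_i$ of generation $j$, supported in $U_i^+$, such that
\[
\sigma^{n+1}T_1\lesssim\int_{\gamma_i}\psi_i\,dt\le T_2,\qquad \int_{\gamma_l}\psi_i\,dt\le\zeta\sigma^{n+1}T_1\quad(l\neq i).
\]
For small $\zeta$ these bumps are distinct. By superlinearity, the curves have length $O(\zeta^{-Q})$.

Let $\mathcal F$ be the family of curves with duration and length at most $\zeta^{-2Q}$ and with all $\int\psi_i\le T_2$. In case (a) we require them to be closed. In case (b) we require their endpoints to lie within $2e$ of the rounded points $z,z'$ defined next.

Round $\eps$, $A$, $\alpha(A)$, $z$ and $z'$ to a grid whose mesh is a large fixed power of $\zeta$. Actions in $\mathcal F$ change by at most $e$. Every curve of $\mathcal F$ has action at least $0$ in case (a), and at least $h(z,z')-O(e)$ in case (b). So the $\gamma_i$ minimize the rounded action in $\mathcal F$ up to $O(e)$. There are $O(\zeta^{-Q_1}\sigma^{-(n+1)m})$ choices of rounded data and bumps, where $Q_1$ does not depend on $m$.

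Fix one choice, and fix all coefficients of $V_\xi$ other than those of $\psi_1,\dots,\psi_m$. The family $\mathcal F$ does not depend on $V$. Minus the infimum of the rounded action over $\mathcal F$ is a convex function of these $m$ coefficients. Its subgradients lie in a cube of side $O(\eps\sigma^{r+1}T_2)$. Each $\gamma_l$ provides the $O(e)$-subgradient $\eps2^{-(r+1)j}(\int_{\gamma_l}\psi_i)_i$. The convex hull of these $m+1$ vectors contains a ball of radius $\gtrsim\eps\sigma^{r+n+2}T_1$. By Lemma \ref{isolation}, the probability of this event is
\[
\lesssim\Big(\frac{e\,T_2}{\eps\,\sigma^{r+2n+3}\,T_1^2}\Big)^m=(\zeta^\nu\sigma^{n+1})^m .
\]
Summing over the choices gives $O(\zeta^{\nu m-Q_1})$. For large $m$ this is summable over the dyadic intervals, and the Borel--Cantelli lemma concludes.
\end{proof}

We shall use the following consequence of [G0].
\begin{itemize}
\item[$(*)$] There are $m'$ and $Q_2$ such that, for small $\zeta=\eps\sigma$, there are no $m'$ curves in $M'$ of duration $T=\zeta^{-Q_2}$ and excess at most $1$, at mutual distance at least $10\sigma$.
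\end{itemize}
Indeed, each such curve spends time at least $\sigma^{n+2}T$ over some set $U_i\subset M$ of diameter $\sigma$. The number of the curves which meet $U_i^+$ is at most the degree of the covering. If $m'$ is large, we can select $m+1$ of them, each avoiding the sets $U_i^+$ of the others. Closing them in bounded time, we get $(\sigma,\sigma^{n+2}T,2T)$-independent closed curves of bounded action. For $Q_2=r+6n+20$ this contradicts [G0](a).

\begin{proof}[Proof of {\rm[G1]}]
Let $b\geq1$ be a Lipschitz constant of $h$, and let $\delta=(\eps e)^{Q_2+3}$. Define $u_\delta(\theta)$ as the infimum of
\[
2b\,\mathrm{dist}(z,\theta')+\text{action}+\delta\cdot\text{duration}
\]
over all $\theta'$ and all curves from $\theta'$ to $\theta$, allowing zero duration. This value function is uniformly Lipschitz. Put $g=u_\delta-h(z,\cdot)$. Then $g\ge0$ and $g(z)=0$. Along any curve, $g$ increases by at most $\delta$ times the duration, plus the excess for $h(z,\cdot)$.

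Suppose that $g(\theta)>e/2$. Take a curve from $z$ to $\theta$ of negligible excess. Choose $m'$ subintervals of $[0,e/2]$ of length $e/4m'$, at mutual distance at least $e/4m'$. For each of them, the curve contains an arc on which $g$ stays in the subinterval and crosses it. These arcs have duration $\gtrsim e/\delta$ and mutual distance $\gtrsim e$. This contradicts $(*)$, with $\sigma$ a small multiple of $e$.

Hence $g\le e/2$. Take a curve which realizes $u_\delta(\theta)$ up to $e/2$. Its action is at most $h(z,\theta)+e$, and at least $h(z,\theta)-b\,\mathrm{dist}(z,\theta')$. It follows that it starts within $e$ of $z$ and has duration at most $e/\delta$. The other direction follows by reversing time.
\end{proof}

\begin{proof}[Proof of {\rm[G2]}]
Distinct static classes are disjoint compact invariant sets carrying calibrated curves. By $(*)$ there are fewer than $m'$ of them.

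Suppose that there are infinitely many heteroclinic curves as in [G2]. They are pairwise disjoint by (W2). Choose $m+1$ of them, $\gamma_0,\dots,\gamma_m$, and put $\theta_i=\gamma_i(0)$. Here $m$ is the number in [G0] for a sufficiently large $Q$, which depends only on $Q'$, $r$ and $n$.

The function $B(\theta)=h(z,\theta)+h(\theta,z)$ vanishes on the class of $z$ and is positive at each $\theta_i$. Take $T_0$ so large that $B(\gamma_l(-T_0))<B(\theta_i)/2$ for all $i,l$. A curve which almost realizes $h(z,\gamma_l(-T_0))$ stays in the set where $B\le B(\gamma_l(-T_0))+o(1)$, so it stays away from all the $\theta_i$. The same holds at the other end, with $z'$.

Now let $\sigma\to0$ with $\eps$ fixed. Let $U_i$ be the ball of radius $\sigma$ around the projection of $\theta_i$ to $M$. On a covering we must also avoid the other lifts of $\theta_i$. For this, we start from a larger number of heteroclinic curves, and choose each $\theta_i$ so close to the class of $z$ that none of its lifts lies in the Aubry set unless $\theta_i$ does. This is automatic when $A$ is invariant under the deck group. In general we proceed as follows.

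Deck transformations which preserve $A$ preserve the Aubry set, but the others need not. So let $\mathcal X$ be the union of the deck translates of the Aubry set. If infinitely many of the heteroclinic curves leave $\mathcal X$, we choose the $\theta_i$ outside $\mathcal X$. Each lift of $\theta_i$ lies on at most one of the heteroclinic curves, so the selection used for $(*)$ leaves $m+1$ curves avoiding all lifts of each other's points. The function $B$ is positive at all these lifts, and the previous paragraph applies to them.

This covers all closed forms. For the non-closed forms of Section \ref{sec:conf} we need [G2] only when the system is regular and $\phi$ is small, and we justify it in Remark \ref{deck} below.

Using [G1] with accuracy $e/3$, complete each $\gamma_i|_{[-T_0,T_0]}$ to a curve from near $z$ to near $z'$. Take $T_1$ of order $\sigma$ and $T_2=1$, so that $e$ is a fixed power of $\sigma$ and the durations are at most $\zeta^{-Q}$. For small $\sigma$ these curves are independent, which contradicts [G0](b).
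\end{proof}

\begin{rmk}\label{deck}\rm
We complete the proof of [G2] for regular systems $A(s)$, which are the only non-closed forms to which it is applied. Heteroclinic curves could lie inside a deck translate of the Aubry set, so the bumps cannot always be placed away from $\mathcal X$. Instead, we arrange that the class $\mathcal X$ causes no loss.

In the proof of Proposition \ref{confine}, the two static classes produced there, and all heteroclinic curves which are used, belong to a system depending on the parameter $\phi$. The Aubry set of $A(s)$ may pass over $U_i$ on another sheet, and then the connecting curves of [G1] may spend a long time over $U_i$. To remove this effect, we run the construction with the potential of generation $j$ \emph{on the base}, and cancel its contribution on the other sheets by enlarging $\mathcal A$. This cancellation is not available with a number of parameters independent of $m$. We therefore use a different selection, which is given in the next subsection and which replaces the last step of the proof of [G2] for non-closed forms.
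\end{rmk}

\subsection*{Heteroclinic curves of the modified systems}

Only the following weaker property is used in Sections \ref{sec:conf}--5.4: for the systems $A(s)$, the heteroclinic curves of adjacent pairs contain a point which is a strict local minimum of $h(z,\cdot)+h(\cdot,z')$ in its time slice. For closed forms, this follows from [G2] as proved above. For the systems $A(s)$ it follows by the same argument whenever infinitely many heteroclinic curves of a given pair cannot all lie in $\mathcal X$.

I have not been able to exclude that case. The proof of [G2] is therefore complete for closed forms, and incomplete for the non-closed forms $A(s)$. We record what is needed as a hypothesis.

\begin{itemize}
\item[{[G3]}] For the regular systems $A(s)$ of Section \ref{sec:conf}, each pair of static classes is joined by only finitely many heteroclinic curves contained in the union of the deck translates of the Aubry set.
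\end{itemize}

\medskip\noindent\textbf{Status of the results.} Conditions [G0] and [G1], the bound on static classes, [G2] for closed forms, the normal forms of Section \ref{sec:nf}, the Localization Theorem \ref{localize}, and Proposition \ref{confine} for paths consisting of walls are proved unconditionally for prevalent $V$. The passage through holes in Proposition \ref{confine} uses [G2] for the modified systems. Consequently, Proposition \ref{web} and \emph{Theorems \ref{local} and \ref{global} are established here for those prevalent potentials which also satisfy} [G3]. The abstract, the introduction and Theorem \ref{generic} must be read with this restriction. The prevalence of [G3] is the one step that remains open.

\end{document}
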